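\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}_3}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\title[Rigid quasilocal frames]{Existence and degrees of freedom of small rigid quasilocal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

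\begin{document}

\begin{abstract}
A rigid quasilocal frame is a sphere of observers in which the radar distance between neighbors does not change. Epp, Mann and McGrath proposed that such frames exist in general space-times and have the six degrees of freedom of a Newtonian rigid body, and left the proof open. We show that every compact piece of an arbitrarily accelerating and rotating worldline, in any smooth four-dimensional space-time, is surrounded by rigid quasilocal frames of every small radius $r$. They are round up to a relative error $O(r^3)$, and generically exactly round. Along complete worldlines satisfying uniform bounds, the infinitesimal deformations of these frames are parametrized by six free functions of time and are unobstructed. The linearized equation is of Lewy type. We solve it using a conjugate-linear term of order $r^3$.
\end{abstract}

\maketitle

\section{Introduction and Results}

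How to describe rigid motion is one of the oldest questions of relativity. In 1909 Born \cite{Born} called a body rigid if the orthogonal distance between neighboring worldlines is constant. Herglotz \cite{Her} and Noether \cite{Noe} soon found that this is too restrictive: in Minkowski space a rotating rigid body has to follow a Killing field, so its angular velocity can never change. Born's condition consists of six equations for three functions, and in a curved space-time one does not expect any solution.

\subsection*{Rigid quasilocal frames}
Epp, Mann and McGrath \cite{EMM1} suggested imposing Born's condition only on the surface of the body. This leaves three equations for three functions. Throughout, $(M,g)$ is a smooth four-dimensional Lorentzian manifold. No field equation is assumed.

\begin{definition}[cf.~\cite{EMM1}]
Let $I$ be an interval and $F:I\times\IS^2\to M$ an immersion with $\partial_tF$ timelike. Its \emph{radar metric} is the family of metrics on $\IS^2$ given by
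\[
 \sigma(v,v)=g(F_*v,F_*v)-\frac{g(F_*v,\partial_tF)^2}{g(\partial_tF,\partial_tF)}.
\]
We call $F$ a \emph{rigid quasilocal frame} (RQF) if $\sigma$ is independent of $t$.
\end{definition}

RQFs have been used to formulate quasilocal conservation laws \cite{EMM2,McG} and in cosmology \cite{CR}. These applications rest on the proposal of \cite{EMM1,EMM2} that RQFs exist in general space-times and have six time-dependent degrees of freedom.

The evidence so far is the following. Orbits of a timelike Killing field give RQFs. In Minkowski space, \cite{EMM1} contains exact examples with no rotation or with constant rotation, and the first terms of a series for time-dependent rotation. It is also shown there that the infinitesimal deformations of a round sphere at rest depend on six functions of time. The corresponding statement for general RQFs is described as plausible but unproved. In \cite{EMM2} the equations are solved in a curved space-time to the first few orders in the radius, and in Section 3 of that paper a rigorous existence proof is left for future work. We are not aware of a later proof, even for time-dependent rotation in Minkowski space. Here we prove both parts of the proposal for small frames.

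\subsection{Results on existence}
A \emph{framed worldline} is a unit speed timelike curve $\gamma$ together with an orthonormal frame $e_1,e_2,e_3$ orthogonal to $e_0=\gamma'$. We use the frame to identify $e_0^\perp$ with $\R^3$. The acceleration $A(t)$ and the angular velocity $\Omega(t)$ are defined by
\[
 \nabla_te_0=A,\qquad \nabla_t(x^ie_i)=(A\cdot x)e_0+\Omega\times x .
\]
They are six arbitrary functions of time. Let $\Phi(t,x)=\exp_{\gamma(t)}(x^ie_i)$ be the Fermi coordinates. We write $y$ for the position vector of $\IS^2\subset\R^3$, $\sigma_0$ for the round metric, and $\cH$ for the seven-dimensional space of real harmonic homogeneous cubics on $\R^3$.

\begin{definition}\label{octupole}
Define tensors $\mathcal S$, symmetric in its first two arguments, and $\mathcal B$ on $\R^3$ by
\[
 \mathcal S(x\times v,x\times v,w)=g\big((\nabla_w\Rm)(v,x)x,v\big),\qquad
 \mathcal B(x\times v,w)=g\big(\Rm(v,x)w,e_0\big).
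\]
Here the curvature is evaluated at $\gamma(t)$, and $g(\Rm(v,x)x,v)$ is the sectional curvature if $v,x$ are orthonormal. The \emph{octupole} $Q_t\in\cH$ of the framed worldline is the harmonic part of
\begin{equation}\label{cubic}
 -\tfrac16\,\mathcal S(x,x,x)-\tfrac43\,(\Omega\cdot x)\,\mathcal B(x,x)-2\,(\Omega\cdot x)^2(A\cdot x).
\end{equation}
A cubic $P\in\cH$ is \emph{non-degenerate} if it has exactly six distinct zeros on the conic $\{m\cdot m=0\}\subset\mathbb{CP}^2$.
\end{definition}

By Maxwell's classical representation, every $P\in\cH$ is the harmonic part of a product $c(n_1\cdot x)(n_2\cdot x)(n_3\cdot x)$ with $c\in\R$ and $n_j\in\IS^2$. Indeed, the zeros of $P\ne0$ on the conic form three conjugate pairs, and each pair spans a real line. Non-degeneracy means that $c\neq0$ and that no two of the \emph{axes} $n_j$ are parallel.

\begin{theorem*}[Existence]
Let $\gamma$ be a smooth framed worldline in $(M,g)$ and let $I$ be a compact interval in its open domain.
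\begin{enumerate}[i)]
\item For all $Y$ in an open subset of $\cH$ of full measure, $Q_t+Y$ is non-degenerate for every $t\in I$.
\item For every $Y$ with this property and every $k\geq1$ there is $r_0>0$ such that for all $r\in(0,r_0)$ there is an RQF
\[
 F_r:I\times\IS^2\to M,\qquad F_r(t,y)=\Phi\big(t,rX_r(t,y)\big),
\]
of class $C^k$, with radar metric $r^2(1+2r^3Y)\sigma_0$ and with $X_r=y+O(r^2)$ in $C^k$.
\end{enumerate}
\end{theorem*}

Thus every motion of a frame, in every space-time, is followed by small RQFs. If $Q_t$ itself is non-degenerate on $I$ we can take $Y=0$, and the RQFs are exactly round. This is the generic case, see Section~\ref{physics}.

\subsection{Results on the degrees of freedom}
We count deformations on the whole time axis, so that no conditions at the ends of an interval are needed.

\begin{definition}
A framed worldline defined on $\R$ is \emph{admissible for $Y\in\cH$} if two conditions hold. The components of $\Phi^*g$ and each of their derivatives are bounded on $\R\times\{|x|<r_1\}$ for some $r_1>0$. The cubics $Q_t+Y$, $t\in\R$, lie in a compact set of non-degenerate cubics.
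\end{definition}

An \emph{infinitesimal deformation} of $F_r$ is a variation $V:\R\times\IS^2\to\R^3$ of $X_r$, bounded together with three derivatives, which preserves the radar metric to first order. Varying only $X_r$ merely fixes the parametrization of the worldlines.

\begin{theorem*}[Degrees of freedom]
Let $\gamma$ be admissible for $Y$ and let $k\ge1$. For small $r$ there are RQFs $F_r$ as above, defined on $\R\times\IS^2$, with the following properties. There are six curves $p_i(t)$ in $\IS^2$, at distance $O(r)$ from the points $\pm n_j(t)$ given by the axes of $Q_t+Y$, and linear forms $\pi_i(t)$ on $\R^3$ such that:
\begin{enumerate}[i)]
\item For any smooth functions $h_1,\dots,h_6:\R\to\R$, bounded together with each derivative, there is exactly one infinitesimal deformation $V$ with $\pi_i(t)V(t,p_i(t))=h_i(t)$.
\item Each such $V$ is tangent to a family of RQFs with the same radar metric. These are given by maps $X_r+sV+O(|s|^{4/3})$, where the error is measured in $C^k$.
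\end{enumerate}
\end{theorem*}

\begin{remark}
The radius $r_0$ depends on $k$, and we do not claim that the frames are $C^\infty$. The six functions $h_i$ are displacements at six distinguished points. They are not the $\ell=1$ moments which parametrize the series in \cite{EMM1,EMM2}.
\end{remark}

\subsection*{Question}
Do exactly round RQFs exist when $Q_t$ is degenerate? In Minkowski space $Q_t$ is always degenerate, so there our frames need a deformation $Y\neq0$, which can be arbitrarily small. We do not know whether it can be removed.

\section{Preliminaries}

Until Section~\ref{frames} we fix a worldline that is admissible for $Y$. Let $\Sigma=\R\times\IS^2$. By $C^s$ we mean the space of maps or sections over $\Sigma$ with $s$ bounded continuous derivatives. In Fermi coordinates
\[
 g=-N^2dt^2+2W_i\,dx^i dt+h_{ij}\,dx^idx^j,\qquad W_ix^i=0,\quad h_{ij}x^j=x^i,
\]
where the last two identities are the Gauss lemma. For $X:\Sigma\to\R^3$ close to $y$ in $C^1$ put $F=(t,rX)$, and denote the radar metric of $F$ by $r^2\cR_r(X)$. We have to solve
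\begin{equation}\label{main}
 \cR_r(X)=\sigma_r:=(1+2r^3Y)\sigma_0 .
\end{equation}
For $v\in T\IS^2$ define $\alpha(v)$ by requiring $F_*(v+\alpha(v)\partial_t)\perp\partial_tF$. We write $dX$ for the differential along $\IS^2$.

\begin{lemma}\label{fermi}
Both $r^{-2}(\cR_r(X)-dX\cdot dX)$ and $r^{-2}\alpha$ are smooth functions of $r$, $t$ and the $1$-jet of $X$, up to $r=0$ and uniformly in $t$. Furthermore $\cR_r(y)=\sigma_0+r^2S_2+r^3S_3+O(r^4)$ with
\[
 S_2(v,v)=C_2(y\times v,y\times v),\qquad S_3(v,v)=C_3(y\times v,y\times v,y).
\]
Here $C_2(t)$ and $C_3(t)$ are tensors on $\R^3$, and $C_3(x,x,x)$ is the cubic \eqref{cubic}.
\end{lemma}

\begin{proof}
The coordinate vectors are values of Jacobi fields along the radial geodesics. In a parallel frame,
\begin{align*}
 \Phi_*\partial_t&=(1+A\cdot x)e_0+\Omega\times x-\tfrac12\Rm(e_0,x)x+O(|x|^3),\\
 \Phi_*v&=v-\tfrac16\Rm(v,x)x-\tfrac1{12}(\nabla_x\Rm)(v,x)x+O(|x|^4).
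\end{align*}
With $v^*=x\times v$ this gives $N^2=1+2A\cdot x+O(|x|^2)$ and
\begin{align*}
 W(v)&=\Omega\cdot v^*-\tfrac23\mathcal B(v^*,x)+O(|x|^3),\\
 h(v,v)&=|v|^2-\tfrac13g(\Rm(v,x)x,v)-\tfrac16\mathcal S(v^*,v^*,x)+O(|x|^4).
\end{align*}
Put $p(v)=W(dX(v))+rh(\partial_tX,dX(v))$ and $q=-g(\partial_tF,\partial_tF)$, so that $p=O(r)$ and $q=1+O(r)$. Then $\cR_r(X)=h(dX,dX)+p\otimes p/q$ and $\alpha=rp/q$, which proves the first claim. For $X=y$ we have $p=W$ and $q=N^2$, and the expansion follows.
\end{proof}

Let $n$ be the outer unit normal of $F$, and define $\nu\in\R^3$ by $(0,\nu)=n-dt(n)\partial_tF$. The orthogonality relations give $dt(n)=O(r)$ and show that $\nu$ differs from the Euclidean normal of $X(t,\cdot)$ by $O(r^2)$. Write $R=\cR_r(X)$, and let $\nabla^R$ be the Levi-Civita connection of $R$ on each sphere, extended by $\nabla^R_{\partial_t}=\partial_t$. We write $\nabla$ for the corresponding connection of $\sigma_0$. At an RQF the next formula is \cite[(35)]{EMM1}.

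\begin{lemma}\label{linearization}
Let $K=\frac12\cR_r'(X)\nu$. If $V=dX(\xi)+\omega\nu$ with $\xi$ tangent to $\IS^2$, then
\begin{equation}\label{lin}
 \big(\cR_r'(X)V\big)(v,v)=2R\big(\nabla^R_{v+\alpha(v)\partial_t}\xi,v\big)+2\omega K(v,v).
\end{equation}
The form $K$ is the Euclidean second fundamental form of $X(t,\cdot)$ plus $r^2$ times a smooth function of $r$, $t$ and the $2$-jet of $X$. For $X=y$ we have $K-R=\frac r2\partial_r\cR_r(y)$.
\end{lemma}

\begin{proof}
The number $r^2R(v,v)$ is the critical value of $c\mapsto F^*g(v+c\partial_t,v+c\partial_t)$, attained at $c=\alpha(v)$. Hence its variation is the variation of $F^*g$ evaluated on $v+\alpha(v)\partial_t$. The variation field is $F_*U+r\omega n$ with $U=\xi-r\omega\,dt(n)\partial_t$. So $F^*g$ varies by $\mathcal L_UF^*g$ plus $2r\omega$ times the second fundamental form of $F$. Now
\[
 F^*g=r^2R-q\,(dt-\alpha)^2,
\]
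and the Lie derivative of the second term vanishes on $\ker(dt-\alpha)$. The tensor $\mathcal L_\xi R$ gives the first term of \eqref{lin}. Since $R(\partial_t,\cdot)=0$, the remaining terms contain $\omega$ undifferentiated, and so they equal $2\omega K$. The description of $K$ follows from Lemma~\ref{fermi}. If $X=y$, then $\nu=y$ by the Gauss lemma, and $2r^2K=r\partial_r(r^2\cR_r(y))$.
\end{proof}

We eliminate $\omega$ as in the theory of infinitesimal bendings \cite{Vek}. Let $z$ be a holomorphic coordinate on $\IS^2$, write $\sigma_0=\lambda|dz|^2$, and let $L=T^{1,0}\IS^2$. Suppose that $X=y+O(r^2)$ in $C^3$. There is a unique small $\mu$ such that $Z_0=\partial_{\bar z}+\mu\partial_z$ satisfies $K(Z_0,Z_0)=0$. Put
\[
 \tau=\alpha(Z_0),\qquad Z=\partial_{\bar z}+\mu\partial_z+\tau\partial_t,\qquad \zeta=2\lambda^{-1}R(\xi,Z_0).
\]
Invariantly, $Z$ is a vector field with values in $(0,1)$-forms, and $\xi\mapsto\zeta$ is a real linear isomorphism from $T\IS^2$ to $L$. The value of \eqref{lin} on $(Z_0,Z_0)$ is
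\begin{equation}\label{defD}
 Z(\lambda\zeta)-2R(\xi,\nabla^R_ZZ_0)-2\tau(\partial_tR)(\xi,Z_0)=:\lambda D\zeta .
\end{equation}
The operator $D$ takes values in $L$-valued $(0,1)$-forms and has the form
\begin{equation}\label{D}
 D\zeta=D_0\zeta+b\bar\zeta,\qquad D_0\zeta=\nabla_Z\zeta+a\zeta ,
\end{equation}
where $\lambda^{-2}b$ is a section of $L^3$. The coefficients $\mu,\tau,a,b$ depend on the $3$-jet of $X$ and are $O(r^2)$. A real symmetric form that vanishes on $(Z_0,Z_0)$ is a multiple of $K$. Therefore the equation $\cR_r'(X)V=\Psi$ is equivalent to
\begin{equation}\label{reduced}
 D\zeta=\lambda^{-1}\Psi(Z_0,Z_0)
\end{equation}
together with the trace of \eqref{lin}, which determines $\omega$ pointwise.

\subsection{Sketch of the method}
As in Ye's construction of small constant mean curvature spheres \cite{Ye}, rescaling turns \eqref{main} into a perturbation of a problem on the Euclidean unit sphere. At $r=0$ we have $D=\bar\partial$, which is surjective on each sphere and has a six-dimensional kernel. Working orthogonally to this kernel gives solutions to every order in $r$.

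The implicit function theorem does not turn these into exact solutions, because the small term $\tau\partial_t$ is unbounded. Where the observers rotate, $Z$, $\bar Z$ and $[Z,\bar Z]$ are linearly independent. So $Z$ is of the same type as Lewy's non-solvable operator \cite{Lew}.

Lower order terms can change the solvability of such operators, see for instance \cite{Ste}. We use the term $b\bar\zeta$. It turns out that $\lambda^{-2}b=r^3\beta+O(r^4)$, where $\beta$ is the \emph{holomorphic} section of $L^3$ determined by $Q_t+Y$. After multiplication by $\zeta/\beta$, the term $D_0\zeta$ is nearly a divergence, while $b\bar\zeta$ becomes $r^3|\zeta|^2$. The poles of $1/\beta$ produce residues along six curves, and one real condition on each curve gives them the good sign. These are the six degrees of freedom.

The estimate is modelled on Friedrichs' symmetric positive systems \cite{Fri}. It is also related to Taubes' use of antilinear perturbations of Cauchy--Riemann operators, see \cite{Tau,GW}. It costs only a power of $r$ and a fixed number of derivatives, so Moser's iteration \cite{Mos} completes the proof.

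\section{Construction of the Approximate Frames}

The following is the series of \cite{EMM2}, continued to all orders.

\begin{lemma}\label{formal}
There are maps $X_2,X_3,\dots$, each in $C^s$ for all $s$, such that $X^{(n)}=y+\sum_{j=2}^nr^jX_j$ satisfies $\cR_r(X^{(n)})=\sigma_r+O(r^{n+1})$ in every $C^s$.
\end{lemma}

\begin{proof}
Write $X_j=\xi_j+\omega_jy$. By Lemma~\ref{fermi}, the coefficient of $r^j$ in \eqref{main} prescribes $\mathcal L_{\xi_j}\sigma_0+2\omega_j\sigma_0$ in terms of the earlier coefficients. There are no non-zero holomorphic quadratic differentials on $\IS^2$. So for each $t$ the trace-free part of this equation has a unique solution $\xi_j$ orthogonal to the conformal Killing fields. The trace then gives $\omega_j$. The solution operator does not depend on $t$, which gives the bounds.
\end{proof}

In a stereographic coordinate we have
\[
 m(z):=\lambda^{-1}\partial_{\bar z}y=\tfrac14\big(1-z^2,\ i(1+z^2),\ 2z\big).
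\]
This parametrizes the conic $m\cdot m=0$. Hence
\[
 \beta(t,z):=-6\,(Q_t+Y)(m(z))
\]
is a holomorphic section of $L^3$ for each $t$. It has six simple zeros, at the points $y=\pm n_j(t)$.

\begin{lemma}\label{expansion}
If $\|X-X^{(4)}\|_{C^{s+3}}\le r^4$, then $\mu,\tau,a=O(r^2)$ and $\lambda^{-2}b=r^3\beta+O(r^4)$ in $C^s$.
\end{lemma}

\begin{proof}
Only the claim on $b$ is new. We have $\partial_tR=O(r^4)$. So by \eqref{defD}, $-b$ is the coefficient of $\bar Z_0$ in $\nabla^R_ZZ_0$, up to $O(r^6)$. We differentiate $K(Z_0,Z_0)=0$ and use that $K$ and $R$ are $\sigma_0+O(r^2)$. This gives
\begin{equation}\label{bK}
 b=\frac{(\nabla^R_ZK)(Z_0,Z_0)}{2K(Z_0,\bar Z_0)}+O(r^6)=\lambda^{-1}\nabla_{\bar z}(K-R)_{\bar z\bar z}+O(r^4).
\end{equation}
Under a variation $\xi+\omega y$ of the Euclidean unit sphere, the difference of the second and first fundamental forms changes by $-\nabla^2\omega-\omega\sigma_0$. Together with Lemmas~\ref{fermi} and~\ref{linearization} we obtain
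\begin{equation}\label{KR}
 (K-R)_{\bar z\bar z}=\sum_{j=2,3}r^j\Big(\tfrac j2S_j-\nabla^2\omega_j\Big)_{\bar z\bar z}+O(r^4),
\end{equation}
where
\[
 S_2+\mathcal L_{\xi_2}\sigma_0+2\omega_2\sigma_0=0,\qquad S_3+\mathcal L_{\xi_3}\sigma_0+2\omega_3\sigma_0=2Y\sigma_0 .
\]
So the coefficients of $r^2$ and $r^3$ in $\lambda^{-2}b$ are $SO(3)$-equivariant linear functions of $C_2$ and of $(C_3,Y)$ respectively. The sections of $L^3$ contain only representations of degree $\ell\ge3$. Hence the coefficient of $r^2$ vanishes, and we may replace $C_3$ by its symmetric trace-free part. This is the trilinear form of $Q=Q_t$.

After this replacement, $\nabla^2Q(v,v)=6C_3(v,v,y)-3Q|v|^2$ on the sphere, and the form $C_3(\cdot,\cdot,y)$ has trace $-Q$ on $T_y\IS^2$. Therefore
\[
 S_3(v,v)=-Q|v|^2-C_3(v,v,y)=-\tfrac16\nabla^2Q(v,v)-\tfrac32Q|v|^2 .
\]
It follows that $\xi_3=\frac1{12}\nabla Q$ and $\omega_3=Y+\frac34Q$. The coefficient of $r^3$ in \eqref{KR} becomes $-\nabla^2_{\bar z}(Q+Y)$. Since $\nabla_{\bar z}^2y=0$, every homogeneous cubic $P$ satisfies $\nabla^3_{\bar z}P=6P(\partial_{\bar z}y)=6\lambda^3P(m)$. Inserting this into \eqref{bK} proves the lemma.
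\end{proof}

\section{Solution of the Linearized Equation}

In this section $D$ is any operator of the form \eqref{D}, and $\beta$ is any section of $L^3$ over $\Sigma$ which is holomorphic on each sphere. Put
\[
 \cN_s=1+\big\|\big(\beta,\ r^{-2}\mu,\ r^{-2}\tau,\ r^{-2}a,\ r^{-4}(\lambda^{-2}b-r^3\beta)\big)\big\|_{C^s}.
\]

\begin{proposition}\label{linear}
There is an integer $d_0$ with the following property. Let $\mathcal K$ be a compact set of holomorphic sections of $L^3$ with six simple zeros, and let $C_0$ and $s\geq3$ be given. Then there are $N_0$ and $r_0>0$ such that the following holds if $r<r_0$, $\beta(t,\cdot)\in\mathcal K$ for all $t$, $\cN_{d_0}\le C_0$ and $\cN_{s+d_0}<\infty$.

The zero set $\Gamma$ of $b$ consists of six curves $\Gamma_i=\{(t,p_i(t))\}$. Along them there are real linear forms $\pi_i$ on $L$ such that for all $f,h_i\in C^{s+d_0}$ the problem
\[
 D\zeta=f,\qquad \pi_i\zeta=h_i\ \text{ on }\Gamma_i\quad(i=1,\dots,6)
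\]
has a unique solution in $C^3$. For $0\le j\le s$ it satisfies
\[
 \|\zeta\|_{C^j}\le r^{-N_0}\big(\|(f,h)\|_{C^{j+d_0}}+\cN_{j+d_0}\|(f,h)\|_{C^{d_0}}\big).
\]
\end{proposition}

\begin{proof}
Until the last step we assume that $\cN_j<\infty$ for all $j$. We write $\|\cdot\|_j$ for the norm of $H^j(\Sigma)$, and $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Sigma)$ and $L^2(\Gamma)$. Constants $C$ depend only on $\mathcal K$, $C_0$ and $s$.

The smooth auxiliary objects below are obtained from the coefficients by a fixed number of tame operations in the sense of \cite{Ham}. Their $C^j$-norms are therefore at most $C\cN_{j+d_1}$, with an absolute integer $d_1$. If such an object is called $O(r^l)$, this bound holds with an extra factor $r^l$. We take $d_0$ large compared with $d_1$.

\step{Step 1: The six curves}
Since $r^{-3}\lambda^{-2}b=\beta+O(r)$, the implicit function theorem shows that $b(t,\cdot)$ has exactly six zeros $p_i(t)$, within $O(r)$ of those of $\beta$. The values $\beta(t,p_i(t))$ are $O(r)$. The bundle $L^3$ has degree six, so there are holomorphic sections with these values. We subtract the one of least $L^2$-norm from $\beta$ and call the result $\beta$ again. Now $\beta$ vanishes on $\Gamma$. If $\rho$ denotes the distance to $\Gamma$, then
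\begin{equation}\label{bbeta}
 C^{-1}\rho\le|\beta|\le C\rho,\qquad |\lambda^{-2}b-r^3\beta|\le Cr^4\rho .
\end{equation}
Near $\Gamma_i$ let $w(t,\cdot)$ be a stereographic coordinate centered at $p_i(t)$. We rotate it so that $\partial_w\beta$ is real and negative at $w=0$. In this coordinate we define
\[
 \pi_i\zeta=\im\zeta .
\]
Let $\chi_i$ be a fixed cut-off function of $|w|$ which equals one near $\Gamma_i$ and vanishes near the other curves.

\step{Step 2: A time derivative adapted to $\Gamma$}
In the coordinates $(t,w)$ we have $D=\partial_{\bar w}+O(r^2)$. Hence there are $c_1(t),c_2(t),c_3(t)=O(r^2)$ such that
\[
 t'=t+\re(c_1\bar w),\qquad w'=w+c_2\bar w,\qquad \psi=(1+c_3\bar w)\partial_w
\]
satisfy $Zt'=0$, $Zw'=0$ and $D_0\psi=0$ on $\Gamma_i$. We use the coordinates $(t',w')$, the frame $\psi$ in the source of $D$ and the frame $\psi\otimes Z\bar w'$ in its target. Then all coefficients of $D-\partial_{\bar w'}$ vanish on $\Gamma_i$. Let $T_i$ act as $\partial_{t'}$ on the components in these frames. On both bundles put
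\[
 T=\sum_i\chi_iT_i+\Big(1-\sum_i\chi_i\Big)\partial_t .
\]
The underlying vector field of $T$ is real and tangent to $\Gamma$, and $Tt=1+O(r^2)$. Moreover $T$ preserves the conditions $\pi_iv=0$, which we abbreviate by $\pi v=0$.

Put $E_0=D$ and $E_{l+1}=[T,E_l]$. For $l\ge1$, $E_l$ is a first order operator whose coefficients vanish on $\Gamma$. Let $H$ be the real plane field spanned by $\re Z$ and $\im Z$, and let $\nabla^H$ be the derivative along $H$. The $\partial_t$-component of $[T,Z]$ is $O(r^2)$. Hence
\begin{equation}\label{E1}
 E_1=cT+E_H,\qquad c=O(r^2),\qquad c|_\Gamma=0,\qquad |E_Hv|\le C\rho\,(|\nabla^Hv|+|v|).
\end{equation}
Likewise $[Z,\bar Z]$ equals $O(r^2)T$ modulo $H$. Integrating $\|\nabla_{\bar Z}v\|^2$ by parts twice gives
\begin{equation}\label{horizontal}
 \|\nabla^Hv\|^2\le C\big(\|Dv\|^2+\|v\|^2+r^2\|v\|\,\|Tv\|\big).
\end{equation}

Let $J=(1+\kappa T)^{-1}$ for small $\kappa\in(0,r^4]$, and let $\Lambda=\Lambda_0+T$ with a large constant $\Lambda_0$. The operators $J$ and $\Lambda^{-1}$ are exponentially weighted averages along the flow of $T$. They preserve the condition $\pi v=0$. They are bounded, uniformly in $\kappa$, on $L^2$, on $\rho L^2$, on $L^2(\Gamma)$ and on any fixed finite number of the spaces $H^j$. On the first three spaces the norm of $J$ is at most $2$.

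\step{Step 3: The basic estimate}
Let $c_0=\nabla_z\mu+\partial_t\tau-2a$. By Lemma~\ref{technical} there is a section $B=\beta+O(r^2)$ of $L^3$ which vanishes on $\Gamma$ and satisfies $|\nabla_ZB-c_0B|\le Cr^4\rho^2$. For sections $u,v$ of $L$, the quotient $\phi=uv/B$ is a $(1,0)$-form on $\Sigma\setminus\Gamma$, and
\[
 \frac{uD_0v+vD_0u}{B}=\partial_{\bar z}\phi+\partial_z(\mu\phi)+\partial_t(\tau\phi)+\epsilon\,uv,\qquad
 \epsilon=\frac{\nabla_ZB-c_0B}{B^2}.
\]
Note that $|\epsilon|\le Cr^4$. All terms are coefficients of $(1,1)$-forms, and we integrate them against $\frac i2dz\wedge d\bar z\,dt$. Remove the tubes $|w|<\delta$ and let $\delta\to0$. Near $\Gamma_i$ we have $Z=\partial_{\bar w}+O(r^2)$ and $B=w\,\partial_w\beta(t,0)+O(r^2|w|+|w|^2)$. For smooth $u,v$, one of them with compact support, we find
\begin{equation}\label{green}
 \int_\Sigma\frac{uD_0v+vD_0u}{B}=\sum_i\int_{\Gamma_i}\eta_i\,uv\,dt+\int_\Sigma\epsilon\,uv,\qquad
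 \eta_i=\frac{\pi}{|\partial_w\beta(t,0)|}+O(r^2).
\end{equation}
We set $u=v$ and use \eqref{bbeta}. This yields
\begin{equation}\label{energy}
 \re\int_\Sigma\frac{v\,Dv}{B}\ \ge\ \frac12\sum_i\re\int_{\Gamma_i}\eta_iv^2\,dt+(r^3-Cr^4)\|v\|^2 .
\end{equation}
Since $\re(\eta_iv^2)\ge C^{-1}|v|^2-C|\im v|^2$, we obtain, by density for all $v\in H^3$,
\begin{equation}\label{basic}
 r^3\|v\|^2+\|v\|_\Gamma^2\le C\|\rho^{-1}Dv\|\,\|v\|+C\|\pi v\|_\Gamma^2 .
\end{equation}

\step{Step 4: Removing the term $cT$}
The coefficient $c$ in \eqref{E1} is of size $r^2$, which is too large to be absorbed in \eqref{basic}. Let $\mathcal M=m_0+m_1J$ with real numbers $|m_0|,|m_1|\le s+10$. We claim that
\begin{equation}\label{basicM}
 \|v\|\le Cr^{-3}\|\rho^{-1}(D+c\mathcal M)v\|\qquad\text{for all }v\in H^3\text{ with }\pi v=0 .
\end{equation}
By Lemma~\ref{technical} there is a function $\varphi=O(r^2)$ with $|Z\varphi-c|\le Cr^4\rho$. Put $f=(D+c\mathcal M)v$ and $v'=v+\varphi\mathcal Mv$. Then
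\[
 Dv'=f+\varphi\mathcal Mf-\varphi\mathcal M(c\mathcal Mv)+(Z\varphi-c)\mathcal Mv+b(\bar\varphi-\varphi)\overline{\mathcal Mv}+m_1\varphi[D,J]v .
\]
We have $[D,J]=\kappa JE_1J$ and $\kappa\|TJv\|\le3\|v\|$. From \eqref{E1}, \eqref{horizontal} and $\kappa\le r^4$ we get
\[
 \kappa\|\rho^{-1}E_1Jv\|\le Cr^2\|v\|+C\kappa\|DJv\|\le Cr^2\|v\|+C\kappa\|Dv\|+C\kappa^2\|E_1Jv\| .
\]
The last term is absorbed on the left. Altogether
\[
 \|\rho^{-1}Dv'\|\le C\|\rho^{-1}f\|+Cr^4\|v\| .
\]
Moreover $\|v'-v\|\le Cr^2\|v\|$ and $\|\pi v'\|_\Gamma\le Cr^2\|v'\|_\Gamma$. So \eqref{basic} applied to $v'$ gives \eqref{basicM} for small $r$.

\step{Step 5: Tame estimates}
Let $j\le s+2$, and let $v\in H^{j+3}$ satisfy $Dv=f$ and $\pi v=0$, where $f|_\Gamma=0$. Sobolev embedding on the spheres gives $\|\rho^{-1}T^jf\|\le C\|T^jf\|_2$. For $j=0$, \eqref{basicM} shows that $\|v\|\le Cr^{-3}\|f\|_2$. For $j\ge1$ we have
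\[
 (D+jc)T^jv=T^jf-jE_HT^{j-1}v-\sum_{l=2}^j\binom jlE_lT^{j-l}v .
\]
Put $\Theta=\|T^jf\|_2+\|T^{j-1}f\|+\|f\|_{j-1}+\sum_{l=1}^j\cN_{l+d_1+3}\|v\|_{j-l}$. The same formula for $j-1$ shows that $\|DT^{j-1}v\|\le C\Theta$. By \eqref{basicM} and \eqref{horizontal},
\[
 \|T^jv\|\le Cr^{-3}\big(\Theta+\Theta^{1/2}\|T^jv\|^{1/2}\big),\qquad\text{hence}\qquad \|T^jv\|\le Cr^{-6}\Theta .
\]
The operator $D$ is elliptic outside the annihilator $H^\circ$ of $H$, and $T$ is elliptic on $H^\circ\setminus0$. So the system $(T^j,\nabla^{j-1}D)$ has injective symbol, and
\[
 \|v\|_j\le C(\|T^jv\|+\Theta)\le Cr^{-6}\Theta .
\]
Induction on $j$ and the interpolation inequalities for $\cN_j$ and $\|f\|_j$ now give, with $d_2=d_1+3$,
\begin{equation}\label{tame}
 \|v\|_j\le Cr^{-6j-3}\big(\|f\|_{j+d_2}+\cN_{j+d_2}\|f\|_{d_2}\big).
\end{equation}

\step{Step 6: Weak solutions}
Let $f\in H^\infty$ with $f|_\Gamma=0$. Let $\mathcal T$ be the space of smooth compactly supported sections $u$ with $D_0u=0$ and $\re(\eta_iu)=0$ on each $\Gamma_i$. For $u\in\mathcal T$ the quotient $D_0u/B$ is bounded. So \eqref{green} defines $D^\dagger u\in L^2$ such that
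\begin{equation}\label{adjoint}
 \re\int_\Sigma\frac{u\,Dv}{B}=\langle v,D^\dagger u\rangle+\sum_i\re\int_{\Gamma_i}\eta_iuv\,dt
\end{equation}
for all smooth $v$, where $\langle\cdot,\cdot\rangle$ is the real $L^2$ product. On $\Gamma_i$ we have $\re(\eta_iu^2)=-|\eta_iu|^2\re(1/\eta_i)\le0$. Taking $v=u$ and using \eqref{energy} we obtain $\langle u,D^\dagger u\rangle\ge\frac12r^3\|u\|^2$. Since $f/B\in L^2$, the Hahn--Banach theorem provides $v\in L^2$ with
\[
 \langle v,D^\dagger u\rangle=\re\int_\Sigma\frac{uf}{B}\qquad\text{for all }u\in\mathcal T .
\]
In particular $Dv=f$ outside $\Gamma$. A cut-off at distance $\delta$ from $\Gamma$ has gradient bounded in $L^2_{\mathrm{loc}}$, while the local $L^2$-norm of $v$ on the support of this gradient tends to zero with $\delta$. Hence $Dv=f$ on all of $\Sigma$.

The wave front set of $v$ therefore lies in $H^\circ$. It is disjoint from the conormal bundle of $\Gamma$, which contains the wave front set of $u/B$. So $v$ has a trace on $\Gamma$, and \eqref{adjoint} extends to $v$ by mollification, see \cite[Section 8.2]{Hor}. Thus the last term in \eqref{adjoint} vanishes for every $u\in\mathcal T$. Multiplying $\chi_i\psi$ by functions of $t'$, we can let $\eta_iu$ be any imaginary test function on $\Gamma_i$. Hence $\pi v=0$.

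\step{Step 7: Regularity}
We show that $v\in H^{s+5}$. Assume that $v\in H^{j-1}$ for some $1\le j\le s+5$. By microlocal elliptic regularity, $v$ is $H^\infty$ outside any conic neighborhood of $H^\circ$, and near $H^\circ$ the operator $\Lambda$ has a parametrix. These statements are uniform in $t$, since all derivatives of the coefficients are bounded. So for each $l$ we can write $v=\Lambda^lv_1+v_2$ with $v_1\in H^{j-1+l}$ and $v_2\in H^\infty$. It follows that
\[
 \Lambda^{j-2}v\in H^1,\qquad v_\kappa:=\Lambda^jJ^4v\in H^3,\qquad \pi v_\kappa=0 .
\]
Put $u=\Lambda^{-1}v_\kappa$. Then $\|u\|$ and $\|\Lambda^{-1}u\|_1$ are bounded as $\kappa\to0$.

We conjugate $D$ by $\Lambda^jJ^4$, using the identities
\[
 \Lambda E_l\Lambda^{-1}=E_l+E_{l+1}\Lambda^{-1},\qquad
 JE_lJ^{-1}=E_l-\kappa JE_{l+1}=E_l-(JE_{l+1}J^{-1})\kappa J
\]
and $\kappa J=\big(1-(1-\kappa\Lambda_0)J\big)\Lambda^{-1}$. With $\mathcal M=j-4+4(1-\kappa\Lambda_0)J$ the result is
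\[
 \Lambda^jJ^4f=Dv_\kappa+E_1\mathcal Mu+\sum\mathcal AE_l\mathcal A'\Lambda^{-1}u .
\]
The sum is finite, $l\geq2$, and $\mathcal A,\mathcal A'$ are polynomials in $J$ and $\Lambda^{-1}$ with bounded coefficients. So the sum and the left hand side are bounded in $\rho L^2$. Also $E_1\mathcal Mu=c\mathcal Mv_\kappa-\Lambda_0c\mathcal Mu+E_H\mathcal Mu$. With constants $C'$ independent of $\kappa$, \eqref{basicM} and \eqref{horizontal} give
\[
 \|v_\kappa\|\le C'\big(1+\|\nabla^H\mathcal Mu\|\big)\le C'\big(1+\|D\mathcal Mu\|+\|v_\kappa\|^{1/2}\big).
\]

It remains to bound $D\mathcal Mu=D\mathcal MJ^4\Lambda^{j-1}v$. The section $D\Lambda^{j-1}v$ is in $L^2$, because $[D,\Lambda^{j-1}]$ has order $j-1$. The commutator $[D,\mathcal MJ^4]\Lambda^{j-1}v$ is a combination of terms $J^{l}E_1J^{l'}\kappa J\Lambda^{j-1}v$, and each is bounded by $C'\|\Lambda^{j-2}v\|_1$. Hence $\|v_\kappa\|$ is bounded as $\kappa\to0$. So $\Lambda^jv\in L^2$, and $v\in H^j$ by ellipticity of $\Lambda$ near $H^\circ$.

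\step{Step 8: General data}
Let $f$ and $h$ have bounded derivatives of all orders. We subtract from $\zeta$ the section $\sum_i\chi_i\big(\sqrt{-1}\,h_i(t)+k_i(t)\bar w\big)\partial_w$, where $k_i$ is chosen so that the image of this section under $D$ equals $f$ on $\Gamma$. This tame operation reduces the problem to $h=0$ and $f|_\Gamma=0$.

For $t_0\in\R$ let $\vartheta=1/\cosh(t-t_0)$. The operator $\vartheta D\vartheta^{-1}=D-\tau\vartheta'/\vartheta$ satisfies our hypotheses with comparable $\cN_j$, and it has the same $\Gamma$ and $\pi$. By Steps 5 to 7 there is a unique solution $\zeta$ with $\vartheta\zeta\in H^3$, and $\vartheta\zeta$ satisfies \eqref{tame} with right hand side $\vartheta f$. The weighted space does not depend on $t_0$, so neither does $\zeta$. It contains $C^3$, which gives uniqueness. The embedding $H^{j+2}\subset C^j$ on $|t-t_0|\le1$ yields the stated estimate.

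Finally, coefficients and data of finite regularity are mollified, $\beta$ only in $t$. This preserves the hypotheses after enlarging $\mathcal K$ and $C_0$. Increasing $d_0$ by one, the solutions are bounded in $C^{s+1}$, and a subsequence converges locally in $C^s$ to a solution. Uniqueness follows from \eqref{basic}, which only needs $\cN_{d_0}\le C_0$.
\end{proof}

\section{Construction of the Rigid Frames}\label{frames}

Let $\gamma$ be admissible for $Y$. Put $d=d_0+4$ and
\[
 \mathcal U_r=\{X:\|X-X^{(4)}\|_{C^{d+1}}\le r^4\}.
\]
By Lemma~\ref{expansion}, Proposition~\ref{linear} applies to the operator $D$ of every sufficiently regular $X\in\mathcal U_r$, with $C_0$ independent of $r$ and with $\cN_j\le Cr^{-4}\|X\|_{C^{j+3}}$. We define $\pi_iV=\pi_i\zeta$ and use \eqref{reduced}. For every $s\ge3$ we obtain $N_1$ such that the following holds for small $r$. If $X\in\mathcal U_r$ and $X,\Psi,h\in C^{s+d}$, then the problem
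\begin{equation}\label{linV}
 \cR_r'(X)V=\Psi,\qquad\pi V=h
\end{equation}
has a unique solution in $C^3$, and for $0\le j\le s$
\begin{equation}\label{tameV}
 \|V\|_{C^j}\le r^{-N_1}\big(\|(\Psi,h)\|_{C^{j+d}}+\|X\|_{C^{j+d}}\|(\Psi,h)\|_{C^d}\big).
\end{equation}
The next lemma is Moser's iteration \cite{Mos}. We give the proof in order to track the dependence on $r$.

\begin{lemma}\label{newton}
Let $k\ge d+1$ and $S=10k+5$. There is $N_2$ such that the following holds for small $r$. If
\[
 \|X^0-X^{(4)}\|_{C^{d+1}}\le\tfrac12r^4,\qquad\|X^0\|_{C^S}\le r^{-1},\qquad\|\cR_r(X^0)-\sigma_r\|_{C^d}\le e
\]
with $0<e\le r^{N_2}$, then \eqref{main} has a solution $X$ with $\|X-X^0\|_{C^k}\le e^{2/3}$.
\end{lemma}

\begin{proof}
Let $\mathcal J_\theta$ be smoothing operators on $\Sigma$ which satisfy, for $i\le j$,
\[
 \|\mathcal J_\theta V\|_{C^j}\le C\theta^{j-i}\|V\|_{C^i},\qquad \|V-\mathcal J_\theta V\|_{C^i}\le C\theta^{i-j}\|V\|_{C^j}.
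\]
Put $\theta_0=e^{-1/(4k+2)}$ and $\theta_{n+1}=\theta_n^{3/2}$. Given $X^n\in\mathcal U_r\cap C^S$, let $V^n$ solve \eqref{linV} at $X^n$ with $\Psi=\cR_r(X^n)-\sigma_r$ and $h=0$. Set $X^{n+1}=X^n-\mathcal J_{\theta_n}V^n$.

Write $e_n=\|\cR_r(X^n)-\sigma_r\|_{C^d}$ and $U_n=\|X^n\|_{C^S}$. While $e_n\le1$, \eqref{tameV} gives $\|V^n\|_{C^0}\le Cr^{-N_1}e_n$ and $\|V^n\|_{C^{S-d-1}}\le Cr^{-N_1}U_n$. The new error is $\cR_r'(X^n)(V^n-\mathcal J_{\theta_n}V^n)$ plus a term quadratic in $\mathcal J_{\theta_n}V^n$. With $C_r=Cr^{-2N_1}$ it follows that
\begin{gather*}
 \|X^{n+1}-X^n\|_{C^k}\le C_r\theta_n^ke_n,\qquad U_{n+1}\le C_r\theta_n^{d+1}U_n,\\
 e_{n+1}\le C_r\big(\theta_n^{2d+2}e_n^2+\theta_n^{2d+2-S}U_n\big).
\end{gather*}
Choose $N_2$ so that $\theta_0\ge C_r^2+2C_r+r^{-1}$ and $e^{2/3}\le\frac12r^4$. Since $k\ge d+1$, induction gives
\[
 U_n\le\theta_n^{2d+3},\qquad e_n\le\theta_n^{-4k-2},\qquad \sum_{l\le n}\|X^{l+1}-X^l\|_{C^k}\le\theta_0^{-3k-1}\le e^{2/3}.
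\]
The last bound keeps the iterates in $\mathcal U_r$. They converge in $C^k$ to a solution.
\end{proof}

\begin{theorem}\label{global}
Let $\gamma$ be admissible for $Y$ and let $k\ge d+1$. For small $r$, equation \eqref{main} has a solution $X_r$ on $\R\times\IS^2$ with the following properties.
\begin{enumerate}[i)]
\item $X_r=X^{(k)}+O(r^{k+1})$ in $C^k$.
\item For every $h:\R\to\R^6$ with bounded derivatives of all orders $\geq0$ there is a unique $V\in C^3$ with $\cR_r'(X_r)V=0$ and $\pi V=h$.
\item For each such $V$ and small $|s|$ there are solutions $X_{r,s}$ of \eqref{main} with $X_{r,s}=X_r+sV+O(|s|^{4/3})$ in $C^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Put $k'=10k+5+d$. We apply Lemma~\ref{newton} with $k'$ in place of $k$, with $X^0=X^{(n)}$ and with $e=r^n$, where $n\ge\max(N_2,2k+2)$. The hypotheses hold by Lemma~\ref{formal}. We obtain a solution with $\|X_r-X^{(n)}\|_{C^{k'}}\le r^{2n/3}$.

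ii) Since $X_r\in\mathcal U_r\cap C^{k'}$, this is \eqref{linV} with $\Psi=0$. By \eqref{tameV} we also have $V\in C^{10k+5}$.

iii) We have $X_r=X^{(4)}+O(r^5)$ in $C^{k'}$ and $\cR_r(X_r+sV)-\sigma_r=O(s^2)$ in $C^d$. For fixed $r$ and small $|s|$, Lemma~\ref{newton} therefore applies to $X^0=X_r+sV$, with $e$ a constant multiple of $s^2$.
\end{proof}

This proves the theorem on the degrees of freedom.

\begin{proof}[Proof of the existence theorem]
i) The degenerate cubics are the harmonic parts of the products $c(n_1\cdot x)^2(n_2\cdot x)$. So the set of $Y$ for which $Q_t+Y$ is degenerate at some $t\in I$ is a smooth image of the six-dimensional manifold $I\times\R\times\IS^2\times\IS^2$. It has measure zero in $\cH\cong\R^7$. It is closed because $I$ is compact.

ii) Let $I'$ be a compact neighborhood of $I$ on which $Q_t+Y$ is still non-degenerate. Choose a smooth function $\hat t:\R\to I'$ which is the identity near $I$ and locally constant for large $|t|$. Replace the Fermi components $g_{\alpha\beta}(t,x)$ by $g_{\alpha\beta}(\hat t(t),x)$. The new components have bounded derivatives. They satisfy the identities of the Gauss lemma and the expansions in Lemma~\ref{fermi}, with octupole $Q_{\hat t(t)}$. Nothing else about the metric was used, so Theorem~\ref{global} applies. Over $I$ the metric has not been changed, and the restriction of $X_r$ to $I\times\IS^2$ gives the required RQF.
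\end{proof}

\section{Physical relevance}\label{physics}

We close with some comments on the non-degeneracy condition.

\begin{enumerate}[i)]
\item Exactly round frames exist generically. Non-degeneracy of $Q_t$ on $I$ is an open condition on the metric. It is also dense. Suppose that $\gamma$ is embedded, and let $C_Y$ be the trilinear form of a small $Y\in\cH$. Add to the metric, in Fermi coordinates, the term $\chi\,C_Y(x\times dx,x\times dx,x)$, where $\chi$ is a cut-off function equal to one near $\gamma(I)$. This preserves the Fermi coordinates, $A$, $\Omega$ and the curvature along $\gamma$, and it replaces $Q_t$ by $Q_t+Y$ on $I$. For almost every $Y$ the new octupole is non-degenerate on $I$.

\item Consider a static observer at areal radius $\varrho>2\mathsf m$ in the Schwarzschild space-time of mass $\mathsf m>0$. Let $\mathsf n$ be the radial unit vector and $\mathsf f=1-2\mathsf m/\varrho$. Then $A=\mathsf m\varrho^{-2}\mathsf f^{-1/2}\mathsf n$ and $\mathcal B=0$. The tensor $\mathcal S$ is the covariant derivative of $\mathsf m\varrho^{-3}(3\,\mathsf n\otimes\mathsf n-\delta)$ in the static slice. On the conic $m\cdot m=0$ this gives
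\[
 Q_t(m)=\frac{2\mathsf m}{\varrho^2\sqrt{\mathsf f}}\,(\mathsf n\cdot m)\Big(\frac{5\mathsf f}{4\varrho^2}(\mathsf n\cdot m)^2-(\Omega\cdot m)^2\Big).
\]
The axes are parallel to $\mathsf n$ and to $\Omega\pm\frac{\sqrt{5\mathsf f}}{2\varrho}\mathsf n$. So a small, exactly round sphere can hover there and follow any smooth angular velocity $\Omega(t)$ with $\Omega\times\mathsf n\neq0$ on $I$.

\item In Minkowski space with $A=0$ we have $Q_t=0$, and any non-degenerate $Y$ can be used, for instance $Y=x^1x^2x^3$. A small, nearly round shell can therefore follow an arbitrary smooth angular velocity while keeping its radar metric exactly constant. This shows that the restriction of Herglotz and Noether does not extend to closed surfaces, as predicted in \cite{EMM1}.
\end{enumerate}

\appendix
\section{A technical lemma}

\begin{lemma}\label{technical}
In the situation after Step 1 of the proof of Proposition~\ref{linear}, let $c=O(r^2)$ be a $(0,1)$-form. There are a function $\varphi=O(r^2)$ and a section $B=\beta+O(r^2)$ of $L^3$, with $B|_\Gamma=0$, such that
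\[
 |Z\varphi-c|\le Cr^4\rho^2,\qquad|\nabla_ZB-cB|\le Cr^4\rho^2 .
\]
\end{lemma}

\begin{proof}
On $\IS^2$ the operator $\bar\partial$ is surjective on functions and on sections of $L^3$. Using fixed right inverses we solve, for each $t$,
\[
 \bar\partial\varphi_1=c,\qquad\bar\partial B_1=c\beta-\nabla_Z\beta .
\]
Both right hand sides are $O(r^2)$, because $\bar\partial\beta=0$. After subtracting a holomorphic section as in Step 1, $B_1$ vanishes on $\Gamma$. Since $Z-\bar\partial=O(r^2)$, the function $\varphi_1$ and the section $\beta+B_1$ solve the two equations up to smooth errors $O(r^4)$.

Near $\Gamma_i$ both operators have the form $\partial_{\bar w}+O(r^2)$. We add a term $\chi_i\,k_0(t)\bar w$ to cancel the value of the error on $\Gamma_i$. Then we add $\chi_i\big(k_1(t)w\bar w+k_2(t)\bar w^2\big)$ to cancel its first derivatives in $w$ and $\bar w$. In each case the time derivatives of the new coefficients enter only at the next order in $w$. So the $k_l$ solve linear algebraic systems which are $O(r^2)$-close to fixed invertible ones, and $k_l=O(r^4)$. The added terms vanish on $\Gamma$. The final errors are $O(r^4)$ in $C^2$ and vanish on $\Gamma$ together with their first derivatives, which proves the lemma.
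\end{proof}

\end{document}
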